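# Ground state spin of two-body random matrix ensembles for boson systems with spin: the phase diagram in the dense limit

Claude

*Autonomous unpublished manuscript*

## Abstract

For $m$ spin-$\frac12$ bosons in $\Omega$ orbitals, we determine the ground state spin and energy of the embedded ensemble BEGOE(1+2)-**s** in the dense limit. Let $\lambda_0$ and $\lambda_1$ be the strengths of the singlet and triplet interactions. If $\lambda_0<\sqrt5\,\lambda_1$, the ground state has exactly $S=m/2$ and there is a spin gap. If $\lambda_0>\sqrt5\,\lambda_1$, it has $S=o(m)$. The ground state energy is asymptotic to $-\frac14E_0m^2[\Omega\max(8\lambda_1^2,\lambda_0^2+3\lambda_1^2)]^{1/2}$, where $E_0\approx1.794$ is the ground state constant of the spherical 4-spin glass. The exceptional probability is exponentially small in $\Omega$. This proves the preponderance of maximum spin observed at $\lambda_0=\lambda_1$. It also shows that the spectral variance criterion used to explain that observation gives the wrong spin for $\sqrt5<\lambda_0/\lambda_1<\sqrt{13}$.

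## I. Introduction

Embedded ensembles describe a finite interacting system by drawing its two-particle Hamiltonian at random and propagating it to the $m$-particle space [1]. Such Hamiltonians strongly favor particular ground state quantum numbers [2,3]. For two species of bosons, Yoshida, Zhao and Arima found a predominance of maximum $F$-spin [4].

Vyas, Chavda, Kota and Potbhare [5] introduced the general ensemble BEGOE(1+2)-**s** for bosons with spin $\frac12$. For $\lambda_0=\lambda_1$, $\Omega=4$ and $m=10,11$, they found numerically that the ground state has $S=m/2$. They explained this by the criterion of Jacquod and Stone [6], which takes the lowest level of spin $S$ to be proportional to minus the spectral width $\sigma(m,S)$.

Later work extended the variance formulas to unitary ensembles and to spin one [7,8]. Condensate structure and the distribution of the lowest eigenvalue have been studied for randomly interacting bosons [9,10], and spectral moments are known in a double-scaled limit [11]. We know of no earlier proof of the maximum spin property, and of no determination of the ground state energy in the dense limit.

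The purpose of this paper is to settle both questions, for every ratio $\lambda_0/\lambda_1$. The methods have several sources.

- Condensates were used for random boson interactions by Bijker and Frank [3]. We control the error with the de Finetti identities of [12] and a cloning argument [13].
- Our Gaussian comparison is a one-step, zero temperature form of Guerra's bound [14].
- Our lower bound adapts the treatment of bands around a critical point by Huang and Sellke [15], with the Kac–Rice computation of [16].
- The constant of [16] is known to govern other tensor models [17]. The covariance here depends on a full overlap matrix and lies outside the multi-species class treated there.

Section II defines the ensemble and states the result. Section III reduces the problem to condensates, and Section IV describes their energy as a Gaussian field. Sections V and VI give matching upper and lower bounds. Section VII completes the proof and Section VIII gives conclusions. Appendix A derives one estimate, needed only for $\lambda_0>\sqrt5\lambda_1$, from a theorem of Chen [18].

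## II. Definition of BEGOE(1+2)-s and statement of the result

The orbital part of a two-boson state lies in $\mathrm{Sym}^2\mathbb C^\Omega$ for spin 1 and in $\wedge^2\mathbb C^\Omega$ for spin 0. Let $V^1$ and $V^0$ be independent GOE matrices on these spaces, with off-diagonal variance 1 and diagonal variance 2. With $h$ a Hermitian $\Omega\times\Omega$ matrix, the Hamiltonian of [5] is
$$H=\sum_a h_a+\sum_{a<b}(\lambda_1V^1\oplus\lambda_0V^0)_{ab}.$$
We take $\lambda_1>0$ and $\kappa=\lambda_0/\lambda_1\ge0$. Let $E_{les}(S)$ be the lowest eigenvalue with spin $S$, and let $E_{gs}=\min_SE_{les}(S)$. The constant $E_0$ is defined in Section IV B.

**Theorem.** *For every $\kappa\ge0$ and $\eta>0$ there are $c,C>0$ such that, with probability at least $1-Ce^{-c\Omega}$, the following hold for all $m\ge C\Omega$ and all $h$ with $\|h\|\le c\lambda_1m\sqrt\Omega$.*

*(a) The ground state energy satisfies*
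$$\left|\frac{E_{gs}}{m^2\sqrt\Omega}+\frac{E_0}4\sqrt{\max(8\lambda_1^2,\ \lambda_0^2+3\lambda_1^2)}\right|\le\eta\lambda_1 .$$

*(b) If $\kappa<\sqrt5$, then for every $S$,*
$$E_{les}(S)-E_{les}(m/2)\ge c\lambda_1m\sqrt\Omega\,(m/2-S).$$

*(c) If $\kappa>\sqrt5$, every ground state has $S\le\eta m$.*

The single particle energies $\epsilon_i=i+1/i$ of [5] are allowed once $\lambda_1m/\sqrt\Omega$ is large.

For comparison, put $r=2S/m$. In the dense limit the variance formula of [5] becomes
$$\overline{\sigma^2(m,S)}\simeq\frac{m^4}{64}\left[\lambda_0^2(1-r^2)^2+\lambda_1^2(3+10r^2+3r^4)\right].$$
This is convex in $r^2$, and is largest at $r=1$ when $\kappa^2<13$. The variance criterion therefore predicts maximum spin throughout that range, whereas the true threshold is $\kappa^2=5$. The criterion misses that an unpolarized condensate chooses two orbitals rather than one, which gains a factor $\sqrt2$ in energy.

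Below, $c$ and $C$ denote constants independent of $m$ and $\Omega$. "With high probability" means with probability at least $1-Ce^{-c\Omega}$.

## III. Reduction to condensates

This section is deterministic. Let $W$ be a Hermitian operator on $\mathbb C^\Omega\otimes\mathbb C^\Omega$ that commutes with exchange, and let $W_+$ be its part on $\mathrm{Sym}^2\mathbb C^\Omega$. Put
$$L=\max|\langle u_1\otimes u_2|W|u_3\otimes u_4\rangle|,$$
where the maximum is over unit vectors. The same bound holds for $W_+$. Let $e(m,k)$ be the largest eigenvalue of $\mathcal H=\sum_{a<b}W_{ab}$ with spin $m/2-k$.

A single particle state is a matrix $\phi\in\mathbb C^{\Omega\times2}$ with $\mathrm{Tr}\,\phi^\dagger\phi=1$. Write
$$\rho=\phi\phi^\dagger=(1-q)uu^\dagger+qvv^\dagger,$$
with $u,v$ orthonormal and $q\le\frac12$, and put $r=1-2q$. The expectation of $\mathcal H$ in $\phi^{\otimes m}$ is $\binom m2F(\phi)$, where
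$$F(\phi)=\mathrm{Tr}\,W(\rho\otimes\rho)=(1-q)^2A(u)+2q(1-q)B(u,v)+q^2A(v).$$
Here $B(u,v)=\langle u\otimes v|W|u\otimes v\rangle$ and $A(u)=B(u,u)$. Let $f(q)$ be the maximum of $F$ at fixed $q$.

**Lemma 1.** *(i) For $m\ge\Omega$,*
$$e(m,k)\le\tfrac12m^2f(k/m)+Cm\Omega L .$$
*Also $e(m,0)\ge\binom m2f(0)$ and $\max_ke(m,k)\ge\binom m2\max_q f(q)$.*

*(ii) Given $\gamma,\ell>0$, there are $\eta,c,C>0$ with the following property. If $L\le\ell\sqrt\Omega$ and*
$$f(q)\le f(0)-(\gamma q-\eta)\sqrt\Omega\quad\text{for all }q,\tag1$$
*then $e(m,0)-e(m,k)\ge cmk\sqrt\Omega$ for all $k$ and all $m\ge C\Omega$.*

### A. Proof of (i)

The lower bounds follow by using $\phi^{\otimes m}$ as a trial state.

For the upper bound we use the following identities [12]. Measure $n$ bosons in $d$ orbitals with the resolution of the identity $\dim(\mathrm{Sym}^n\mathbb C^d)\,|u^{\otimes n}\rangle\langle u^{\otimes n}|\,du$, and let $\mathrm E$ average over the outcome $u$. Let $X$ act on one boson and another system, and put $X_u=\langle u|X|u\rangle$. Then
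$$(n+d)\,\mathrm E\langle X_u\rangle=\Big\langle\sum_aX_a\Big\rangle+\langle\mathrm{Tr}_1X\rangle,\tag2$$
$$(n+d)(n+d+1)\,\mathrm EA(u)=2\Big\langle\sum_{a<b}W_{ab}\Big\rangle+4\Big\langle\sum_a(\mathrm{Tr}_1W_+)_a\Big\rangle+2\,\mathrm{Tr}\,W_+ .\tag3$$
The left side of (2) is evaluated in the conditional state. Both identities follow by writing $\int(uu^\dagger)^{\otimes j}du$ as the normalized symmetrizer, for $j=n+1$ and $j=n+2$. Each partial trace costs at most a factor $d$ relative to $L$.

Take the top eigenvector with $M_S=S=m/2-k$, and put $n=m-k$. It is a vector $\psi\in\mathrm{Sym}^n\otimes\mathrm{Sym}^k$, on which $\mathcal H=\mathcal H_\uparrow+\mathcal H_{\uparrow\downarrow}+\mathcal H_\downarrow$. The condition $S_+\psi=0$ says that $\langle u^{\otimes n}\otimes v^{\otimes k}|\psi\rangle$ is unchanged by $v\to v+tu$. Hence, after measuring the up bosons with outcome $u$, the down bosons lie in $\mathrm{Sym}^k(u^\perp)$.

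Now measure the down bosons within $u^\perp$, with outcome $v$. Equations (2) and (3) give
$$\langle\mathcal H\rangle=\tfrac12\mathrm E\left[n^2A(u)+2nkB(u,v)+k^2A(v)\right]+O(m\Omega L).$$
This proves (i).

### B. Proof of (ii)

The error in (i) exceeds the gap when $k$ is small, so that range needs its own argument.

Fix $q_0=\min(\frac14,\gamma/16\ell)$ and require $\eta\le\gamma q_0/4$. At $q=q_0$ we have $F\ge A(u)+2q_0[B(u,v)-A(u)]-4q_0^2L$. Thus (1) gives, for all orthonormal $u,v$,
$$B(u,v)\le f(0)+\frac{f(0)-A(u)}{2q_0}-\frac\gamma4\sqrt\Omega .\tag4$$
Measuring only the up bosons, we obtain from (2) and (3)
$$\langle\mathcal H_{\uparrow\downarrow}\rangle\le nk\,\mathrm E\max_{v\perp u}B(u,v)+Ck\Omega L,$$
$$f(0)-\mathrm EA(u)\le\frac{e(n,0)-\langle\mathcal H_\uparrow\rangle}{\binom n2}+\frac{C\Omega L}n .$$
Applying (2) to each down boson against the other $k-1$ gives $\|\mathcal H_\downarrow\|\le k(k+2\Omega)L$.

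Combine these bounds with (4). The nonnegative quantity $e(n,0)-\langle\mathcal H_\uparrow\rangle$ enters with coefficient $k/[q_0(n-1)]$. For $k\le q_0(n-1)$ it follows that
$$e(m,k)\le e(n,0)+nk\left[f(0)-\tfrac\gamma4\sqrt\Omega\right]+Ck(k+\Omega)L.\tag5$$

Next, let $\chi$ be the top eigenvector of $j$ polarized bosons, and use the vectors $b_i^\dagger\chi$ as trial states. Their squared norms sum to $j+\Omega$. On $j$ particles,
$$\sum_ib_i\mathcal Hb_i^\dagger=(j+\Omega+2)\mathcal H+2\sum_a(\mathrm{Tr}_1W_+)_a .$$
Since $e(j,0)\ge\binom j2f(0)$, we get $e(j+1,0)\ge e(j,0)+jf(0)-4\Omega L$. Summing over $j$,
$$e(m,0)\ge e(n,0)+nkf(0)-Ck(k+\Omega)L.\tag6$$

Equations (5) and (6) prove (ii) for $k\le\delta m$, where $\delta>0$ depends only on $\gamma$ and $\ell$. For $k>\delta m$, take $\eta\le\gamma\delta/4$ and use (i). Its error $Cm\Omega L$ is small compared with $mk\sqrt\Omega$ once $m/\Omega$ is large. ∎

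## IV. Condensate energy as a Gaussian field

### A. Covariance

In Sections IV–VI we take $W=-(V^1\oplus\kappa V^0)$. Each matrix element in the definition of $L$ is Gaussian with bounded variance. A net of size $e^{C\Omega}$ therefore gives $L\le C\sqrt\Omega$, both in mean and with high probability.

For a GOE matrix, $\mathbb E\,\mathrm{Tr}(VX)\mathrm{Tr}(VX')=\mathrm{Tr}XX'+\mathrm{Tr}XX'^{T}$. Let $\alpha_1,\alpha_2$ be the singular values of $R=\phi^\dagger\phi'$. The traces of $(\rho\rho')^{\otimes2}$ over $\mathrm{Sym}^2$ and $\wedge^2$ are $\alpha_1^4+\alpha_1^2\alpha_2^2+\alpha_2^4$ and $\alpha_1^2\alpha_2^2$. Hence
$$\mathbb EF(\phi)F(\phi')=\xi(\phi^\dagger\phi')+\xi(\phi^T\phi'),\qquad\xi(R)=|R|^4+(\kappa^2-1)|\det R|^2,\tag7$$
where $|R|$ is the Frobenius norm. At $\kappa^2=5$,
$$\xi=\tfrac12\left[(\alpha_1+\alpha_2)^4+(\alpha_1-\alpha_2)^4\right].$$
This is convex and invariant under permutations and sign changes of the $\alpha_i$. So $\xi$ is convex in $R$ at $\kappa^2=5$ [20].

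Put $X=(\mathrm{Re}\,\phi,\mathrm{Im}\,\phi)\in\mathbb R^{\Omega\times4}$. The singlet and triplet parts of $F$ each have the form $\sum G_{ijkl}c_{abcd}X_{ia}X_{jb}X_{kc}X_{ld}$, with independent standard Gaussians $G_{ijkl}$ and real $c$. Their covariances, and hence (7), have the form
$$\langle\Delta,(X^TX')^{\otimes4}\rangle,\qquad\Delta\succeq0.\tag8$$
Such a function has a positive semidefinite gradient at every positive semidefinite argument.

### B. The constant $E_0$

For $s\ge0$ define
$$\Lambda(s)=\max_{\tau>0}\left[s\tau-\tfrac12(\tau^2-1)+\ln\tau\right],\qquad\Phi(s)=\Lambda(s)-\tfrac38s^2 .$$
The maximizer satisfies $s=\tau-1/\tau$, and $\Lambda'=\tau$. Thus $\Lambda(\sqrt{\cdot})$ is concave, and
$$\Phi'(s)=\sqrt{1+s^2/4}-\frac s4=\frac14\Big(\tau+\frac3\tau\Big)\ge\frac{\sqrt3}2 .\tag9$$
The function
$$g(s)=\frac{\Phi(s)}s=\int_0^1\sqrt{1+s^2u^2/4}\,du-\frac s8$$
is strictly convex, with $g(0)=1$. Let $g_*$ be its minimum, attained at $s_*>0$, and put $E_0=2g_*$. At $s_*$ we have $\Phi'=g_*$ and $\Phi''>0$, so $\tau_*>\sqrt3$.

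We need the bounds
$$0.896<g_*<0.9,\qquad s_*<1.9,\qquad g(s)\le g_*+(1-g_*)(1-s/s_*)^2.\tag{10}$$
For the first, use $\sqrt{1+w^2}\ge\sqrt{1-k^2}+kw$ with $k=3u/4$. This gives $g\ge\frac{\sqrt7}8+\frac23\arcsin\frac34>0.896$, while $g(2)<0.9$. The second holds because $\Phi'(s)>0.9$ for $s\ge1.9$. The third is Hermite interpolation at $0,s_*,s_*$, since $g'''\le0$.

### C. A comparison inequality

**Lemma 2.** *Consider a continuous centered Gaussian field on $\{O\in\mathbb R^{n\times D}:O^TO=I\}$ with covariance $K(O^TO')$. Suppose that $K$ is convex and differentiable, that $\nabla K(I)$ is symmetric with eigenvalues $\mu_i^2\ge0$, and that $\theta=\sum\mu_i^2-K(I)\ge0$. For fixed $K$ and $y>0$, the expected maximum of the field is at most*
$$\sqrt n\Big[\frac1y\sum_i\Lambda(y\mu_i)-\frac{y\theta}2+o(1)\Big].$$

*Proof.* Rotate the columns $o_i$ of $O$ so that $\nabla K(I)$ is diagonal. Add to the field an independent constant Gaussian of variance $\theta$. Compare the result with $\sum\mu_i\,g_i\cdot o_i$, where the $g_i$ are independent standard Gaussian vectors. The variances agree, and convexity gives $K(Z)+\theta\ge\mathrm{Tr}\,\nabla K(I)Z$. Slepian's inequality [21] yields
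$$e^{ny^2\theta/2}\,\mathbb Ee^{y\sqrt n\max}\le\prod_i\mathbb Ee^{y\sqrt n\mu_i|g_i|}=e^{n\sum\Lambda(y\mu_i)+o(n)}.$$
The last step is Laplace's method for the chi distribution. Jensen's inequality finishes the proof. ∎

## V. Upper bound on the condensate energy

**Proposition 1.** *Let $\kappa\ge\sqrt5$, $\omega=8/(3+\kappa^2)$ and $\eta>0$. With high probability, for all $q$,*
$$f(q)\le\sqrt{(3+\kappa^2)\Omega}\,\Big[g_*-\frac{r^2(2-\omega-r^2)^2}{240}+\eta\Big].$$

### A. Condensates with a fixed Gram matrix

Fix $Q_0=X^TX$, so that $X=OQ_0^{1/2}$ with $O^TO=I$. Let $\mathcal M$ be the gradient of the covariance (7) at $Q_0$, and let $\mu_i^2$ be the eigenvalues of $Q_0^{1/2}\mathcal MQ_0^{1/2}$. Then, for every $y>0$,
$$\limsup_{\Omega\to\infty}\Omega^{-1/2}\,\mathbb E\max_{X^TX=Q_0}F\le\frac1y\sum_i\Phi(y\mu_i).\tag{11}$$
For $\kappa^2=5$ this is Lemma 2, because homogeneity gives $\theta=\frac34\sum\mu_i^2$. For $\kappa^2>5$ it is proved in Appendix A.

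To compute $\mathcal M$, let $\varepsilon=i\sigma_2$, where $\sigma_b$ are the Pauli matrices. The matrix $Y=(\phi,\bar\phi\varepsilon)/\sqrt2$ equals $X$ times a fixed unitary. Since $\phi^\dagger\bar\phi\varepsilon$ is traceless, there are vectors $t_b\in\mathbb R^3$ with
$$\phi^\dagger\phi=\tfrac12(1+t_3\cdot\sigma),\qquad\phi^\dagger\bar\phi\varepsilon=\tfrac12(t_1-it_2)\cdot\sigma .$$
Multiplying $\phi$ by a phase does not change $F$, and lets us assume $t_1\cdot t_2=0$. Put $x_b=|t_b|^2$ and $T_b=\sigma_b\otimes(t_b\cdot\sigma)$. In this basis $Q_0$ becomes
$$Q=Y^\dagger Y=\tfrac14(I+T_1+T_2+T_3).$$
We have $x_3=r^2$, and $x_b\le1$ because $Q\succeq0$.

The covariance (7) equals $\xi(\phi^\dagger\phi')+\xi(\phi^\dagger\bar\phi'\varepsilon)$, and
$$\nabla\xi(R)=4|R|^2R+2(\kappa^2-1)(\det R)(\mathrm{adj}R)^\dagger .$$
The values of $\nabla\xi$ at $\phi^\dagger\phi$ and $\phi^\dagger\bar\phi\varepsilon$ are the two upper blocks of $\mathcal M$. They give $\mathcal M=8M_5+(\kappa^2-5)M_0$, where
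$$M_5=\tfrac14\Big(I+\sum_bx_bT_b\Big),\qquad M_0=\tfrac14\left[(1-x_3)(I-T_3)+(x_1-x_2)(T_1-T_2)\right].$$
Both are positive semidefinite by (8), since $M_0$ is the gradient for the singlet field alone. Define
$$M_0'=M_0+\tfrac14x_3I,\qquad M=\omega M_5+(1-\omega)M_0',\qquad N=\tfrac12(Q+M).$$
Then $Q$, $M$ and $N$ are density matrices, and $\mathcal M\preceq(3+\kappa^2)M$.

Let $b_i$ be the singular values of $Q^{1/2}M^{1/2}$. Then $\mu_i\le\sqrt{3+\kappa^2}\,b_i$, and $\Phi$ is increasing. We will show that
$$\inf_{y>0}\frac1y\sum_i\Phi(yb_i)\le g_*-\frac{r^2(2-\omega-r^2)^2}{240}.\tag{12}$$

This implies the proposition. Apply (11), (12) and Gaussian concentration [21] to a fixed finite net of matrices $Q_0$. Then extend to all $Q_0$, using that $F$ has Lipschitz constant at most $CL$.

### B. A trace inequality

We claim that
$$(\mathrm{Tr}N^3)^{1/2}\le\mathrm{Tr}\,QN.\tag{13}$$
The left side is convex in $N$ and the right side is linear. It therefore suffices to treat $M=M_5$ and $M=M_0'$.

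In both cases $N=\frac14(I+\sum a_bT_b)$ with $a_b\ge0$. Put $z_b=a_bx_b$, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials of the $z_b$. The Pauli algebra gives
$$4\,\mathrm{Tr}\,QN=1+e_1,\qquad16\,\mathrm{Tr}N^3=1+3\sum a_bz_b-6a_1a_2a_3\det(t_1,t_2,t_3).$$
By Hadamard's inequality, (13) follows from
$$6\sqrt{e_3a_1a_2a_3}\le\sum_bz_b(2+z_b-3a_b)+2e_2.\tag{14}$$

*The case $M_5$.* Here $a_b=(1+x_b)/2$ and $z_b=a_b(2a_b-1)$. The right side of (14) is $2(D+e_2)$, where $D=\sum z_b(1-a_b)^2$. Let $a$ be the mean of the $a_b$. We have $e_2^2\ge3e_1e_3$. Cauchy–Schwarz gives $e_2D\ge9e_3(1-a)^2$, and convexity gives $e_1\ge3a(2a-1)$. Therefore
$$(D+e_2)^2\ge9e_3\left[a(2a-1)+2(1-a)^2\right]=9e_3\left[a^3+(1-a)^2(2-a)\right]\ge9e_3a_1a_2a_3 .$$

*The case $M_0'$.* Here $a_{1,2}=[1\pm(x_1-x_2)]/2$ and $a_3=x_3/2$, so $a_1a_2a_3\le\frac18$. The factor $2+z_b-3a_b$ is nonnegative for $b=1,2$, because $a_b\le(1+x_b)/2$. It is at least 1 for $b=3$. The right side of (14) is thus at least $z_3+2z_1z_2\ge\sqrt{8e_3}$, and the left side is at most $\sqrt{9e_3/2}$.

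### C. Proof of (12)

Put $\delta=1-\sum b_i$ and $n_j=\mathrm{Tr}N^j$. In any orthonormal basis, Cauchy–Schwarz gives $\sum b_i\le\sum_j\sqrt{Q_{jj}M_{jj}}$. Hence
$$\delta\ge\frac12\sum_j\left(\sqrt{Q_{jj}}-\sqrt{M_{jj}}\right)^2\ge\frac18\sum_j\frac{(Q_{jj}-M_{jj})^2}{N_{jj}} .$$
Use the eigenbasis of a Hermitian matrix $J$ and apply Cauchy–Schwarz again:
$$8\delta\left[\mathrm{Tr}NJ^2-(\mathrm{Tr}NJ)^2\right]\ge\left[\mathrm{Tr}(Q-M)J\right]^2 .$$

For $J=N$, inequality (13) gives $\mathrm{Tr}(Q-M)N\ge2(\sqrt{n_3}-n_2)\ge0$. For $J=T_3/r$ (if $r>0$), we have $J^2=I$ and $\mathrm{Tr}(Q-M)J=r(2-\omega-r^2)$. These two choices yield
$$8\delta\ge1-n_2^2/n_3,\qquad8\delta\ge r^2(2-\omega-r^2)^2.\tag{15}$$

The Bhatia–Kittaneh inequality [22] states that $2s_i(A^\dagger B)\le s_i(AA^\dagger+BB^\dagger)$ for ordered singular values. It gives $b_i\le N_i$, where $N_i$ are the ordered eigenvalues of $N$. Choose $y=s_*n_2/n_3$. Then (9), (10) and the first part of (15) give
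$$\frac1y\sum\Phi(yb_i)\le\sum N_i\,g(yN_i)-\frac{\sqrt3}2\delta\le g_*+(1-g_*)\Big(1-\frac{n_2^2}{n_3}\Big)-\frac{\sqrt3}2\delta\le g_*-0.034\,\delta .$$
The second part of (15) now gives (12). ∎

## VI. Lower bound on the condensate energy

**Proposition 2.** *Let $\eta>0$. With high probability $f(0)\ge\sqrt{8\Omega}\,(g_*-\eta)$. If $\kappa\ge\sqrt5$, then also $f(\frac12)\ge\sqrt{(3+\kappa^2)\Omega}\,(g_*-\eta)$.*

### A. A common field for the two phases

Let $U\in\mathbb R^{\Omega\times2}$ have orthonormal columns. Let $G(U)$ be the value of $F$ for the polarized condensate with orbital $w=U(1,i)^T/\sqrt2$. By (7), its covariance is $\zeta(U^TU')$, where
$$\zeta(R)=\tfrac18\left(|R|^4+4(\det R)^2\right).$$
So $G$ is a field of unit variance on the Grassmannian of planes, and $\zeta$ is convex.

The unpolarized condensates $\phi=U/\sqrt2$ have covariance
$$\frac{3+\kappa^2}8\,\zeta-\frac{\kappa^2-5}{64}(\alpha_1^2-\alpha_2^2)^2,$$
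where $\alpha_1,\alpha_2$ are the singular values of $U^TU'$. At $\kappa^2=5$ the two families thus have the same law. For $\kappa^2\ge5$, Slepian's inequality gives $\mathbb Ef(\frac12)\ge\sqrt{(3+\kappa^2)/8}\;\mathbb E\max G$.

Put $\nu=2(\Omega-2)$, the dimension of the Grassmannian. By concentration, it remains to prove
$$\liminf\nu^{-1/2}\,\mathbb E\max G\ge E_0.\tag{16}$$

### B. A critical point above $E_0$ is the global maximum

Fix $E>E_0$ and a frame $U_0$. Condition on $G(U_0)=E\sqrt\nu$ and $\nabla G(U_0)=0$.

Every plane has a frame $U=U_0O\alpha+P\beta$. Here $O\in O(2)$, $\alpha=\mathrm{diag}(\alpha_1,\alpha_2)$ with $1\ge\alpha_1\ge\alpha_2\ge0$, $\beta=(I-\alpha^2)^{1/2}$, and $P$ is an orthonormal frame perpendicular to $U_0$. Fix $O$ and $\alpha$, and put
$$t=\tfrac12(\alpha_1^2+\alpha_2^2),\qquad d=\tfrac12(\alpha_1^2-\alpha_2^2)\le\min(t,1-t).$$
Then $\zeta(\alpha)=t^2-d^2/2$. Its derivatives $\zeta_i=\partial\zeta/\partial\alpha_i=2\alpha_i(t\mp d/2)$ lie in $[0,2]$.

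The gradient at $U_0$ is independent of $G(U_0)$ and has covariance $2I$ in the Frobenius metric. As a function of $P$, the conditioned field therefore has mean $E\sqrt\nu\,\zeta(\alpha)$ and covariance
$$K(Z)=\zeta(\alpha^2+\beta Z\beta)-\zeta(\alpha)^2-\tfrac12\sum_i\beta_i^2\zeta_i^2Z_{ii},\qquad Z=P^TP'.$$
This is convex in $Z$. In the notation of Lemma 2, $\mu_i^2=\beta_i^2(2-\zeta_i^2/2)$. With $v=\mu_1^2+\mu_2^2$, expansion gives
$$v=v_0+d^2\left[3t(1-t)+d^2\right],\qquad v_0=4(1-t)(1-t^3),$$
$$\theta=\theta_0-t^2d^2+\tfrac14d^4,\qquad\theta_0=(1-t)^2(3+2t+t^2).$$
In particular $v_0\le v\le v_0+4t(1-t)d^2$ and $0\le\theta_0-t^2d^2\le\theta\le\theta_0$.

By Lemma 2 and the concavity of $\Lambda(\sqrt\cdot)$, the centered field has expected maximum at most $\sqrt\nu\,(\mathcal B+o(1))$, where
$$\mathcal B=\inf_{y>0}\left[\Lambda(y\sqrt v)/y-y\theta/2\right].$$
We show that
$$\mathcal B\le E_0\,[1-\zeta(\alpha)],\tag{17}$$
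using $[1-\zeta(\alpha)]^2\ge(1-t^2)^2+(1-t^2)d^2$.

*The case $t\ge2/5$.* Letting $y\to0$ gives $\mathcal B\le\sqrt v$. We have
$$\frac{v_0}{(1-t^2)^2}=4-\frac{4t}{(1+t)^2}<3.19<E_0^2,$$
and $4t(1-t)\le E_0^2(1-t^2)$. This proves (17).

*The case $t\le2/5$.* Bound $\Lambda(\sqrt\cdot)$ by its tangent at $s_*^2$, and use $\tau_*=g_*+3s_*/4$. Optimizing over $y$ gives $\mathcal B\le g_*[v+(s_*/g_*)(3v/4-\theta)]^{1/2}$. By (10), $s_*/g_*<2.2$. The expression in brackets is therefore at most
$$v_0+2.2\,t(1+2t)(1-t)^2+d^2\left[10.6\,t(1-t)+2.2\,t^2\right].$$
Now $4(1-t^2)^2=v_0+4t(1-t)^2$ and $2.2(1+2t)<4$. The coefficient of $d^2$ is below $2.9<4(1-t^2)$. This again proves (17).

With probability tending to one, the conditioned field has derivatives of order at most three bounded by $C\sqrt\nu$. Indeed, it is a polynomial that differs from $G$ by regression terms with coefficients $O(\sqrt\nu)$. Concentration and a finite net in $(O,\alpha)$ then give, uniformly in $U$ and with probability tending to one,
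$$G(U)\le\sqrt\nu\left[E-(E-E_0)\left(1-\zeta(U_0^TU)\right)+o(1)\right].\tag{18}$$

Here $1-\zeta\ge1-t\ge c\,\mathrm{dist}(U,U_0)^2$. Compare (18) with Taylor's formula on a sphere of small fixed radius about $U_0$. This shows that the Hessian at $U_0$ is at most $-c'\sqrt\nu$, where $c'>0$ does not shrink with the radius. Taylor's formula inside the sphere, and (18) outside it, show that $U_0$ is the unique global maximizer.

### C. Counting the maximizers

Use the chart $U=(U_0+X)(I+X^TX)^{-1/2}$ with $U_0^TX=0$. Put $z=X(1,i)^T/\sqrt2\in\mathbb C^{\Omega-2}\cong\mathbb R^\nu$. In the metric $|z|^2$, the gradient has covariance $4I$, and the Grassmannian has volume $(2\pi e/\nu)^{\nu/2}e^{o(\nu)}$.

To second order, $w=w_0(1-|z|^2/2)+z-\bar w_0(z\cdot z)/2$. Substitution in $\langle w\otimes w|W|w\otimes w\rangle$ gives the Hessian form
$$-4G(U_0)|z|^2+4z^\dagger\mathsf Az+4\,\mathrm{Re}\,z^T\mathsf Bz-4\,\mathrm{Re}(\mathsf c\,z\cdot z).$$
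Here $\mathsf A$ is a GUE matrix, $\mathsf B$ is a complex symmetric Gaussian matrix, and $\mathsf c$ is a scalar of bounded variance. They are independent of each other, of $G(U_0)$ and of the gradient.

The two middle terms together have covariance
$$16|z^\dagger z'|^2+8\,\mathrm{Re}\,(z^\dagger z')^2=16(\mathrm{Re}\,z^\dagger z')^2+8|z^\dagger z'|^2 .$$
They are thus distributed as $\sqrt8$ times the sum of a GOE matrix of size $\nu$ and an independent GUE matrix of size $\nu/2$, viewed as a real matrix. By asymptotic freeness [23], their spectrum is asymptotically a semicircle of variance $12\nu$.

By Section VI B, the conditioned Hessian has its spectrum in $[-C\sqrt\nu,-c'\sqrt\nu]$ with probability tending to one. Its absolute determinant is then
$$\nu^{\nu/2}\exp\Big[\nu\int\ln(4E-\sqrt{12}\,x)\,d\varrho(x)+o(\nu)\Big],$$
where $\varrho$ is the semicircle law of unit variance.

Apply the Kac–Rice formula [21] to the number of unique global maximizers with value in $[E\sqrt\nu,E\sqrt\nu+1]$. This number is 0 or 1, so
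$$\mathbb P(\max G\ge E\sqrt\nu)\ge e^{\nu\Sigma(E)-o(\nu)},$$
$$\Sigma(E)=\frac12-\ln2-\frac{E^2}2+\int\ln(4E-\sqrt{12}\,x)\,d\varrho(x).$$

At $E_0=(\tau_*+3/\tau_*)/2$, with $\tau_*>\sqrt3$, the integral equals $\ln(2\tau_*)+3/(2\tau_*^2)$. Hence
$$\Sigma(E_0)=\ln\tau_*-\frac14-\frac{\tau_*^2}8+\frac3{8\tau_*^2}=\Phi(s_*)-s_*\Phi'(s_*)=0 .$$
The function $\Sigma$ is the complexity of the spherical 4-spin model, so $E_0\approx1.794$ is the constant $E_0(4)$ of [16].

Finally, concentration gives $\mathbb P(\max G\ge\mathbb E\max G+x)\le e^{-x^2/2}$. Therefore
$$\liminf\nu^{-1/2}\,\mathbb E\max G\ge E-\sqrt{2|\Sigma(E)|}.$$
Letting $E\downarrow E_0$ proves (16). ∎

## VII. Ground state spin and energy

We now prove the theorem. Write $F_\kappa$ for the field with ratio $\kappa$, and note that $f(0)$ does not depend on $\kappa$. Work on the event where $L\le C\sqrt\Omega$ and Propositions 1 and 2 hold with a small parameter $\eta'$. When $\kappa<\sqrt5$, Proposition 1 is applied to $F_{\sqrt5}$.

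### A. Maximum spin for $\kappa<\sqrt5$

Let $w$ be a complex Gaussian vector with covariance $\rho$. The part of $\rho\otimes\rho$ on $\mathrm{Sym}^2\mathbb C^\Omega$ equals $\frac12\mathrm E\,(ww^\dagger)^{\otimes2}$, and has trace $1-q(1-q)$. Hence
$$F_0(\phi)\le[1-q(1-q)]\,f(0).$$
Also
$$F_\kappa=\frac\kappa{\sqrt5}F_{\sqrt5}+\Big(1-\frac\kappa{\sqrt5}\Big)F_0 .$$
The two propositions give $\max F_{\sqrt5}\le f(0)+6\eta'\sqrt\Omega$ and $f(0)\ge2\sqrt\Omega$. Therefore
$$f(q)\le f(0)-\Big[\Big(1-\frac\kappa{\sqrt5}\Big)q-6\eta'\Big]\sqrt\Omega.\tag{19}$$

The one-body term is included by subtracting $(h\otimes I+I\otimes h)/[\lambda_1(m-1)]$ from $W$, so that $H=-\lambda_1\mathcal H$. This changes $L$ and every $f(q)$ by at most $4c\sqrt\Omega$. For small $\eta'$ and $c$, condition (1) holds, and Lemma 1(ii) proves (b).

### B. Energy, and the spin for $\kappa>\sqrt5$

By the two propositions and (19), for every $\kappa$,
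$$\max_qf(q)=\left[g_*\sqrt{\max(8,3+\kappa^2)}+O(\eta'+c)\right]\sqrt\Omega .$$
Lemma 1(i) gives (a), since $E_0=2g_*$.

Lemma 1(i) also shows that a ground state of spin $m/2-k$ has $f(k/m)\ge\max f-C\Omega^{3/2}/m$. For $\kappa\ge\sqrt5$, Proposition 1 then gives, with $r=2S/m$,
$$r^2(2-\omega-r^2)^2\le C(\eta'+c+\Omega/m).$$
If $\kappa>\sqrt5$, then $2-\omega-r^2\ge1-\omega>0$. This proves (c). ∎

At $\kappa=\sqrt5$, the last inequality shows that $2S/m$ is close to 0 or to 1.

## VIII. Conclusions

In the dense limit BEGOE(1+2)-**s** has a first-order ground state transition at $\lambda_0=\sqrt5\,\lambda_1$. There $2S/m$ jumps from 1 to 0, and the limiting energy has a kink. Below the transition, and in particular for the equal strengths used in [5], the ground state has exactly maximum spin. The variance criterion gives the right spin at equal strengths, but it misplaces the transition.

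Chen's theorem [18] enters only in (c) and in the sharp value of the energy for $\kappa>\sqrt5$. Part (b) does not use it. Neither does the loss of full polarization above $\sqrt5$, which follows from Proposition 2 and the case $\kappa=\sqrt5$ of Proposition 1.

Several questions remain. We have not proved the complete natural spin ordering observed in [5], nor that the spin above the transition is exactly $0$ or $\frac12$. Small values of $m/\Omega$ and bosons of higher spin are also not covered.

## Appendix A

We prove (11) without convexity. Write the covariance at fixed $Q_0$ as $K(O^TO')$, where $O\in\mathbb R^{\Omega\times4}$ has orthonormal columns. By (8), $K(Z)=\langle\Delta',Z^{\otimes4}\rangle$ with $\Delta'\succeq0$.

We use one half of the fixed self-overlap formula of Chen [18, Sec. 1], which is derived there from Mourrat's bound [19]. For such $K$, with $dO$ the invariant probability measure and $\beta>0$, it states that
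$$\limsup\frac1\Omega\,\mathbb E\ln\int e^{\beta\sqrt\Omega F}dO\le\frac{\beta^2}2K(I)-\sup_p\inf_q\Big\{\psi(q)-\int_0^1\mathrm{Tr}\,qp+\frac{\beta^2}2\int_0^1K(p)\Big\}.$$
Here $p$ and $q$ are increasing, right-continuous paths of positive semidefinite $4\times4$ matrices on $[0,1)$, with $p\preceq I$ and $q$ square integrable. The functional $\psi$ is
$$\psi(q)=\int_0^1\mathrm{Tr}\,q-\frac12\min_{\ell\succ0}\Big\{\mathrm{Tr}\,\ell-4-\ln\det\ell+2\,\mathrm{Tr}\,\ell^{-1}q(0)+\int_0^1\ln\frac{\det\ell(s)}{\det\ell}\,\frac{ds}{s^2}\Big\},$$
where $\ell(s)=\ell+2sq(s)-2\int_0^sq$.

Take $p=(I-\chi)\mathbf 1_{[x,1)}$, with $0<x<1$ and $0\prec\chi\preceq I$. Put $\Gamma=xI+(1-x)\chi$ and choose $\ell=\Gamma^{-1}$. By concavity,
$$\ln\det\ell(s)\le\mathrm{Tr}\,J\ell(s)-4-\ln\det J\qquad(J\succ0).$$
Use this with $J=\Gamma$ for $s<x$ and with $J=\chi$ for $s\ge x$. Since $[\ell(s)-\ell]/s^2$ is the derivative of $\frac2s\int_0^sq$, all terms containing $q$ cancel. We obtain, for every $q$,
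$$\int_0^1\mathrm{Tr}\,qp-\psi(q)\le\frac1{2x}\ln\det(\Gamma\chi^{-1})+\frac12\ln\det\chi .$$

Set $x=y/\beta$ and $\chi=yJ/\beta$, with $J\succ0$ now arbitrary. Divide by $\beta$ and let $\beta\to\infty$. The free energy converges to the maximum in this limit, uniformly in $\Omega$. This holds because $\mathbb EL\le C\sqrt\Omega$ and a ball of radius $\delta$ has measure at least $(c\delta)^{4\Omega}$. Thus the left side of (11) is at most
$$\frac1{2y}\left[y^2K(I)+y^2\,\mathrm{Tr}\,\nabla K(I)J+\ln\det(I+J^{-1})\right].$$

Take $J$ diagonal in the eigenbasis of $\nabla K(I)$, and use $K(I)=\frac14\sum\mu_i^2$. For $s=y\mu_i$,
$$\inf_{j>0}\frac12\Big[\frac{s^2}4+s^2j+\ln\Big(1+\frac1j\Big)\Big]=\Phi(s),$$
with the minimum at $j=1/(\tau^2-1)$ when $s>0$. This proves (11). ∎
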